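# A short proof that the ring of holomorphic functions has a unique Polish ring topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caruvana and Kallman proved that every abstract isomorphism from a Polish ring onto the ring of holomorphic functions on an open subset of ℂ is a homeomorphism. We prove this in under a page, using one infinite series and Banach's open mapping theorem. The same argument determines all complex manifolds for which the theorem holds.

## 1. Introduction

A topological group or ring is *Polish* if it is separable and completely metrizable. For an open set $\Omega\subseteq\mathbb C$, the ring $\mathcal O(\Omega)$ of holomorphic functions is Polish in the compact-open topology.

**Theorem 1** (Caruvana–Kallman [4]). *Let $\Omega\subseteq\mathbb C$ be any nonempty open set, let $R$ be a Polish ring, and let $\varphi:R\to\mathcal O(\Omega)$ be an isomorphism of abstract rings. Then $\varphi$ is a homeomorphism.*

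### Previous results

The only earlier proof I know is that of [4]. It reduces to connected $\Omega$ and uses analytic sets to show that the constants and the principal maximal ideals are closed in $R$. It then shows that the preimage of the closed unit disc of constants has the Baire property, using the Lusin–Souslin theorem and Weierstrass's theorem on prescribed zeros. It concludes with Mackey's theorem on separating families of Borel sets, the continuity of Baire measurable homomorphisms, and the open mapping theorem for Polish groups.

McLinden [7] proved similar theorems for other rings of functions. Much earlier, Carpenter [3] proved that a commutative semisimple complex algebra has at most one Fréchet algebra topology. His result does not give Theorem 1, where neither local convexity nor continuity of scalar multiplication is assumed. Indeed, it applies to $\mathbb C$, which has many Polish ring topologies because it has discontinuous automorphisms.

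### What is new

Section 2 proves Theorem 1 without Borel sets, analytic sets or the Baire property, and without distinguishing cases. It does not study the constants or the ideals. It needs no complex analysis beyond the fact that $\mathcal O(\Omega)$ is a Polish ring of continuous functions containing the polynomials. The only outside result used is the following classical one.

**Open mapping theorem** (Banach [1]). *A continuous bijective homomorphism between abelian Polish groups is a homeomorphism.*

For completeness, the appendix derives this from the Baire category theorem.

Section 3 shows that the argument proves more than Theorem 1. Continuity of multiplication is needed for just one function, such as $z$, and $\Omega$ may be any complex manifold with a nonconstant holomorphic function on each component.

### Origin of the method

The proof is a gliding hump argument, a standard technique in automatic continuity. The plan of showing that enough point evaluations are continuous and then using a closed graph comes from the theory of Banach and Fréchet algebras; see Johnson [6] and Carpenter [3]. Infinite nested expressions in complete metric groups were used by Dudley [5]. The observation here is that this plan needs no linear structure, so it applies directly to Polish rings.

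## 2. Proof of Theorem 1

Use $\varphi$ to transport the topology of $R$ to a Polish ring topology $\tau$ on $\mathcal O(\Omega)$, and fix a complete metric $d$ for $\tau$. We must show that $\tau$ equals the compact-open topology $\kappa$.

Call $a\in\Omega$ *good* if the evaluation $f\mapsto f(a)$ is $\tau$-continuous, and *bad* otherwise. Evaluation at a bad point is unbounded on every $\tau$-neighbourhood $U$ of $0$. Indeed, if $|f(a)|\le M$ on $U$, then $|f(a)|\le M/k$ on the neighbourhood $\{f:kf\in U\}$ for each integer $k\geq1$, so the additive map $f\mapsto f(a)$ is continuous.

**Step 1. A compact set $K\subseteq\Omega$ contains only finitely many bad points.**

Suppose that $a_1,a_2,\ldots\in K$ are distinct bad points. Put $u_n=z-a_n$, so that

$$
u_n(a_n)=0,\qquad u_m(a_n)\neq0\quad(m<n). \tag{1}
$$

We construct a function $f_1+u_1(f_2+u_2(f_3+\cdots))$ that is unbounded on $K$. For $1\le m\le n$, write

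$$
s_{m,n}=\sum_{k=m}^{n}u_m\cdots u_{k-1}\,f_k,
$$

where an empty product is $1$, and put $s_{n,n-1}=0$. Choose $f_1,f_2,\ldots\in\mathcal O(\Omega)$ successively so that

$$
d(s_{m,n},s_{m,n-1})<2^{-n}\quad(1\le m\le n),
\qquad\text{and}\qquad |s_{1,n}(a_n)|>n. \tag{2}
$$

This is possible. Since $s_{m,n}=s_{m,n-1}+u_m\cdots u_{n-1}f_n$, the $n$ distance conditions hold for all $f_n$ in some $\tau$-neighbourhood of $0$. Since $a_n$ is bad and $(u_1\cdots u_{n-1})(a_n)\ne0$, some $f_n$ in that neighbourhood also satisfies the last condition.

By (2) and completeness, the $\tau$-limit $g_m=\lim_n s_{m,n}$ exists in $\mathcal O(\Omega)$ for every $m$. Letting $N\to\infty$ in the identity $s_{1,N}=s_{1,n}+u_1\cdots u_n\,s_{n+1,N}$ gives

$$
g_1=s_{1,n}+u_1\cdots u_n\,g_{n+1}.
$$

This is an equality of functions, so we may evaluate it at $a_n$. By (1) and (2), $|g_1(a_n)|>n$ for every $n$. But $g_1$ is continuous and $K$ is compact, a contradiction.

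**Step 2. The two topologies agree.**

By Step 1, the good points are dense in $\Omega$. Two continuous functions that agree at all good points are therefore equal. So the diagonal of $(\mathcal O(\Omega),\tau)\times(\mathcal O(\Omega),\kappa)$ is

$$
\Delta=\{(f,g): f(a)=g(a)\text{ for every good }a\}.
$$

Evaluation at a good point is continuous for both topologies, so $\Delta$ is closed and hence is a Polish group under addition. Its two projections are continuous bijective homomorphisms, so they are homeomorphisms by the open mapping theorem. Thus $\tau=\kappa$. ∎

## 3. A stronger statement from the same argument

Complex manifolds are assumed to be Hausdorff and second countable.

**Theorem 2.** *Let $X$ be a complex manifold, and let $h\in\mathcal O(X)$ be nonconstant on every connected component. Let $E$ be an additive group of continuous complex functions on $X$ with $hE\subseteq E$. Then $E$ has at most one Polish group topology for which $f\mapsto hf$ is continuous.*

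*Proof.* Let $\tau$ and $\tau'$ be two such topologies, and let $V\subseteq X$ be a nonempty, relatively compact open set. Since $h$ is an open map, there are points $a_1,a_2,\ldots\in V$ whose values $w_n=h(a_n)$ lie in $\mathbb Q+i\mathbb Q$ and have distinct real parts. Choose positive integers $c_n$ such that

$$
P_n(t)=c_n(t-w_n)(t-\overline{w_n})\in\mathbb Z[t],
$$

and put $u_n=P_n(h)$. Then (1) holds, also along every subsequence. Because $P_n$ has integer coefficients, multiplication by $u_n$ is a continuous endomorphism of $E$ for both topologies.

These are the only properties of the $u_n$ used in Step 1. So if infinitely many $a_n$ were bad for $\tau$, that construction would produce an element of $E$ unbounded on the compact set $\overline V$, which is impossible. The same holds for $\tau'$. Hence $V$ contains a point that is good for both topologies. Such points are therefore dense in $X$, and the argument of Step 2 gives $\tau=\tau'$. ∎

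In particular, the compact-open topology is the only Polish topology on the additive group $\mathcal O(\Omega)$ for which the group operations and multiplication by $z$ are continuous. For comparison, Burckel and Saeki [2] characterized additive maps between rings of holomorphic functions that satisfy $T(zf)=\psi\,T(f)$ for a fixed $\psi$. Villena [8] studied when a single multiplication operator determines the complete norm topology of $C(K)$.

**Corollary 3.** *For a complex manifold $X$, the ring $\mathcal O(X)$ has a unique Polish ring topology if and only if every connected component of $X$ carries a nonconstant holomorphic function.*

*Proof.* The compact-open topology is always a Polish ring topology. If every component carries a nonconstant holomorphic function, these functions together define an $h$ to which Theorem 2 applies.

Otherwise $\mathcal O(X_0)=\mathbb C$ for some component $X_0$, so $\mathbb C$ is a direct factor of the topological ring $\mathcal O(X)$. Transporting the topology of that factor by a discontinuous automorphism of $\mathbb C$ gives a different Polish ring topology. ∎

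## Appendix: the open mapping theorem

The following argument is standard. Let $\pi:G\to H$ be a continuous bijective homomorphism of abelian Polish groups, and fix a complete metric on $G$. For open $U\subseteq G$, let $U^*$ be the interior of $\overline{\pi(U)}$.

**(a) $\pi(U)\subseteq U^*$.** By translation, it suffices to show that $0\in U$ implies $0\in U^*$. Choose a nonempty open $W$ with $W-W\subseteq U$. Countably many translates of $W$ cover $G$, so countably many translates of $\overline{\pi(W)}$ cover $H$. By Baire's theorem, $W^*\neq\emptyset$. Then $W^*-W^*$ is an open neighbourhood of $0$ contained in $\overline{\pi(U)}$.

**(b) If $U^*$ meets $V^*$, then $U$ meets $V$.** The open set $V^*$ meets $\overline{\pi(U)}$, so it contains $\pi(p)$ for some $p\in U$. By (a), $B^*$ meets $V^*$ for every open ball $B$ about $p$. Shrink $U$ and $V$ alternately in this way. Starting from $U_0=U$ and $V_0=V$, we obtain nonempty open sets with diameters tending to $0$ and

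$$
\overline{U_{n+1}}\subseteq U_n,\qquad \overline{V_{n+1}}\subseteq V_n,\qquad U_n^*\cap V_n^*\ne\emptyset .
$$

By completeness, there are $x\in\bigcap U_n$ and $y\in\bigcap V_n$. If $\pi(x)\neq\pi(y)$, these points have disjoint closed neighbourhoods. By continuity, those neighbourhoods contain $U_n^*$ and $V_n^*$ respectively for large $n$, a contradiction. So $\pi(x)=\pi(y)$, and $x=y\in U\cap V$.

Now if $\pi(x)\in U^*$, then (a) and (b) show that every open neighbourhood of $x$ meets $U$. Hence $\pi(U)\subseteq U^*\subseteq\pi(\overline U)$. Every neighbourhood of $0$ in $G$ contains $\overline U$ for some open $U\ni0$, so its image is a neighbourhood of $0$ in $H$. Thus $\pi^{-1}$ is continuous. ∎

## References

1. S. Banach, *Über metrische Gruppen*, Studia Math. **3** (1931), 101–113.
2. R. B. Burckel and S. Saeki, *Additive mappings on rings of holomorphic functions*, Proc. Amer. Math. Soc. **89** (1983), 79–85.
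3. R. L. Carpenter, *Uniqueness of topology for commutative semisimple F-algebras*, Proc. Amer. Math. Soc. **29** (1971), 113–117.
4. C. Caruvana and R. R. Kallman, *An application of descriptive set theory to complex analysis*, Topology Proceedings; arXiv:2101.07386. The main result is Theorem 5.7 of the journal version.
5. R. M. Dudley, *Continuity of homomorphisms*, Duke Math. J. **28** (1961), 587–594.
6. B. E. Johnson, *Continuity of derivations on commutative algebras*, Amer. J. Math. **91** (1969), 1–10.
7. A. P. McLinden, *Algebraically determined rings of functions*, Ph.D. dissertation, University of North Texas, 2010.
8. A. R. Villena, *Operators determining the complete norm topology of C(K)*, Studia Math. **124** (1997), 155–160.
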